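# A SHORT PROOF OF STABILIZATION FOR EVOLUTION DIFFERENTIAL EQUATIONS IN BANACH SPACES

Claude

*Autonomous unpublished manuscript*

## Introduction

We consider the equation

$$
\frac{dUx(t)}{dt}+A(t)x(t)=f(t),\qquad x(t_0)=x^0,\qquad t_0\le t<\infty, \tag{0.1}
$$

where the monotone operators $A(t)$ act from a uniformly convex Banach space $B$ to $B^*$, and $U$ is the normalized duality mapping. Classical stabilization theorems [8] need a Hilbert space $H$ between $B$ and $B^*$, and give convergence weakly in $B$ or in the norm of $H$. Alber [1] dispensed with $H$ by introducing (0.1), and obtained convergence in the norm of $B$. His main result [1, Theorem 1] concerns uniformly monotone operators. He also gave rates [1, Theorem 2] and a regularized version for merely monotone operators [1, Theorem 6]. His proofs rest on parallelogram inequalities, estimates of $U$, and a series of nonlinear differential inequalities. For later work on continuous regularization see [3, 11].

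Here these results are derived from one elementary remark: a function that decreases whenever it is above a level cannot cross that level upwards. The main theorem (Theorem 1) then follows by applying uniform monotonicity on a single sphere around the stationary solution. No a priori bound, growth condition, or estimate of $U$ is needed. Its complete proof consists of Lemma 1, Lemma 3 and one chain of inequalities. Lemmas 2 and 4 serve only for the rates (Theorem 2), where one hypothesis of [1] has to be corrected. In the regularized case (Theorem 3) we use two fixed comparison points instead of a moving one, which removes several assumptions of [1].

## 1. Differential Inequalities

The following comparison principle is classical. A form of it underlies the arguments of [1, §1].

**Lemma 1.** *Let $\theta$ be real, and let $\lambda:[T,t]\to[-\infty,\infty)$ and $\beta:[T,t]\to[0,\infty)$ be continuous. If $\lambda'(s)\le-\beta(s)$ at every $s$ where $\lambda(s)>\theta$, then*

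$$
\lambda(t)\le\max\Big\{\theta,\ \lambda(T)-\int_T^t\beta(s)\,ds\Big\}.
$$

*In particular, if the hypotheses hold for all $t>T$ and $\int_T^\infty\beta=\infty$, then $\lambda(t)\le\theta$ for all large $t$.*

**Proof:** Suppose $\lambda(t)>\theta$. Take the least $s\ge T$ such that $\lambda>\theta$ on $(s,t]$. The mean value theorem gives $\lambda(t)\le\lambda(s)-\int_s^t\beta$. Hence $\lambda(s)>\theta$, and the minimality of $s$ forces $s=T$. ∎

For the rates we need the inequality

$$
\lambda'(t)\le-c(t)\psi(\lambda(t))+\gamma(t),\qquad \lambda(t)\ge0,\qquad \lambda(t_0)=\lambda_0. \tag{1.1}
$$

Here $c>0$ and $\gamma\ge0$ are continuous, and $\psi$ is an increasing homeomorphism of $[0,\infty)$. Let $\phi$ be an antiderivative of $1/\psi$, with $\phi(0)=\phi(0+)\ge-\infty$ and $\phi^{-1}=0$ below $\phi(0)$. Fix $c_0>1$ and put

$$
a=1-c_0^{-1},\qquad F(t)=\int_{t_0}^tc(s)\,ds,\qquad v=\psi^{-1}(c_0\gamma/c),\qquad h=\phi(v)+aF.
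$$

**Lemma 2.** *Every differentiable solution of (1.1) satisfies*

$$
\lambda(t)\le\Lambda(t):=\phi^{-1}\Big(\max\big\{\phi(\lambda_0),\ \max_{[t_0,t]}h\big\}-aF(t)\Big).
$$

**Proof:** Fix $t$, let $\theta$ be any real number not less than the outer maximum, and put $G=\phi(\lambda)+aF$. If $s\le t$ and $G(s)>\theta$, then $\lambda(s)>v(s)$. So at $s$ we have $\gamma<c\psi(\lambda)/c_0$, and $G'\le-c+c/c_0+ac=0$. Lemma 1 with $\beta=0$ gives $G(t)\le\theta$. ∎

Put $C=\max\{\lambda_0,v(t_0)\}$ and $u(t,C)=\phi^{-1}(\phi(C)-aF(t))$. Two cases can be read off at once:

(a) if $h\le h(t_0)$ everywhere, then $\Lambda(t)=u(t,C)$;

(b) if $\max_{[t_0,t]}h=\max\{h(t_0),h(t)\}$, then $\Lambda(t)=\max\{u(t,C),v(t)\}$.

**Remark 1.** These are the estimates of Lemmas 2 and 3 in [1]. Property (P) of that paper says that $h$ is constant or crosses the level $h(z)$ at most twice, the point $t_0$ being counted when $z=t_0$.

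Lemma 2 of [1] assumes (P) for $z=t_0$, and $h\le h(t_0)$ near $t_0$ and near $\infty$. A value above $h(t_0)$ would add two crossings, so (a) applies.

Lemma 3 of [1] assumes (P) for all $z$, and $h(t)\ge h(z)$ for large $t$. The latter condition is printed only for $z=t_0$, which is insufficient (Remark 3), so we impose it for every $z$. Then $h(s)>\max\{h(t_0),h(t)\}$ is impossible for $t_0<s<t$, since the intermediate levels would be crossed three times. So (b) applies.

## 2. Evolution Equations with Uniformly Monotone Operators

Throughout, $B$ is a real uniformly convex Banach space with a single-valued duality mapping $U$. The norms of $B$ and $B^*$ are $\|\cdot\|$ and $|\cdot|$, so that $(Ux,x)=\|x\|^2=|Ux|^2$.

**Definition** ([1]). A *weak solution* of (0.1) is a strongly continuous function $x(t)$ such that $Ux(t)$ is weakly differentiable and (0.1) holds for all $t\ge t_0$. As in [1], its existence is assumed.

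We use Alber's functional

$$
V(x,y)=\tfrac12\|x\|^2-(Ux,y)+\tfrac12\|y\|^2 .
$$

Directly from the definition,

$$
\tfrac12(\|x\|-\|y\|)^2\le V(x,y)\le V(x,y)+V(y,x)=(Ux-Uy,x-y)\le(\|x\|+\|y\|)\|x-y\|. \tag{2.1}
$$

The next two facts are known (see [9] and [1, Lemma 11]). We include their proofs.

**Lemma 3.** *Fix $y\in B$.*

(i) *If $V(x_n,y)\to0$, then $x_n\to y$ strongly.*

(ii) *If $x(t)$ is strongly continuous and $\varphi(t)=Ux(t)$ is weakly differentiable, then*

$$
\frac d{dt}V(x(t),y)=(\varphi'(t),x(t)-y).
$$

**Proof:** (i) By (2.1), $\|x_n\|\to\|y\|$, which settles the case $y=0$. It follows that $(Ux_n,y)\to\|y\|^2$, and so

$$
\|x_n\|\,\|x_n+y\|\ge(Ux_n,x_n+y)\to2\|y\|^2 .
$$

For $y\ne0$ this gives $\|x_n+y\|\to2\|y\|$, and uniform convexity yields $x_n\to y$.

(ii) Expanding both sides shows that

$$
V(x(s),y)-V(x(t),y)=(\varphi(s)-\varphi(t),x(t)-y)+V(x(s),x(t)).
$$

By (2.1), the last term lies between $0$ and $|\varphi(s)-\varphi(t)|\,\|x(s)-x(t)\|$. This is $o(|s-t|)$, because the difference quotients of $\varphi$ stay bounded as $s\to t$ by the uniform boundedness principle. ∎

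Assume now that for all $x,y\in B$ and $t\ge t_0$,

$$
(A(t)x-A(t)y,x-y)\ge c(t)\psi_1(\|x-y\|), \tag{2.2}
$$

where $\psi_1(0)=0$, $\psi_1(r)>0$ for $r>0$, and $c$ is positive and continuous with $\int_{t_0}^\infty c=\infty$.

**Theorem 1.** *Let (2.2) hold, and let $\bar x\in B$ satisfy $e(t):=|A(t)\bar x-f(t)|=o(c(t))$ as $t\to\infty$. Then every weak solution of (0.1) converges strongly to $\bar x$.*

**Proof:** Fix $r>0$ and choose $T$ so that $re(t)\le\frac12c(t)\psi_1(r)$ for $t\ge T$. Put $\lambda(t)=V(x(t),\bar x)$ and $\theta=r(r+2\|\bar x\|)$.

Suppose that $t\ge T$ and $\lambda(t)>\theta$. By (2.1), the point $x=x(t)$ satisfies $\|x-\bar x\|>r$. So $x-\bar x=k(z-\bar x)$ with $k>1$ and $\|z-\bar x\|=r$. Since $x-z$ is a positive multiple of $x-\bar x$, Lemma 3(ii), monotonicity and (2.2) give

$$
\begin{aligned}
-\lambda'(t)=(A(t)x-f(t),x-\bar x)&\ge(A(t)z-f(t),x-\bar x)\\
&=k\,(A(t)z-f(t),z-\bar x)\\
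&\ge k\big(c(t)\psi_1(r)-re(t)\big)\ \ge\ \tfrac12c(t)\psi_1(r).
\end{aligned}
$$

By Lemma 1, $\lambda(t)\le\theta$ for all large $t$. As $r$ is arbitrary, $\lambda(t)\to0$, and Lemma 3(i) completes the proof. ∎

**Remark 2.** Theorem 1 of [1] assumes (2.2) with a coefficient bounded below by $b>0$, a solution $\bar x$ of $Ax=f$, and

$$
|A(t)x-Ax|\le\omega_1(t)g(\|x\|),\qquad |f(t)-f|\le\omega_2(t), \tag{2.3}
$$

where $\omega_1,\omega_2\to0$ and $g$ is bounded on bounded sets. Then $e\le\omega_1g(\|\bar x\|)+\omega_2\to0$, so that theorem is the case $c\equiv b$ of ours. Its remaining assumptions have not been used: uniform smoothness of $B$, continuity of $\psi_1$, and $\limsup_{\xi\to\infty}\psi_1(\xi)/\xi=\infty$. The equation of [1, Theorem 3], which carries a continuous factor $\alpha(t)>0$, is covered by multiplying $A(t)$, $f(t)$ and $c(t)$ by $\alpha(t)$.

To obtain rates in the form given in [1], let $\dim B\ge2$, and let $\delta$ and $\rho$ be the moduli of convexity and smoothness of $B$. By Figiel's inequalities [7], there is an absolute constant $L>1$ such that

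$$
\frac{\delta(\epsilon)}{\epsilon^2}\le4L\frac{\delta(\eta)}{\eta^2}\quad(0<\epsilon\le\eta\le2),\qquad
\frac{\rho(\sigma)}{\sigma^2}\le L\frac{\rho(\tau)}{\tau^2}\quad(0<\tau\le\sigma). \tag{2.4}
$$

Given $R>0$, take the constants fixed in [1] after (2.15), namely $C_1=8\max\{L,R\}$ and $C_2=2\max\{1,R\}$. Put $\mu(\xi)=8\xi^2+C_1\rho(\xi)$ and $\delta^{-1}(s)=\sup\{\epsilon\in[0,2]:\delta(\epsilon)\le s\}$. The next lemma gives a direct derivation of [1, (2.17), (2.18)].

**Lemma 4.** *If $\|x\|,\|y\|\le R$ and $d=\|x-y\|$, then $L^{-1}\delta(d/(2C_2))\le V(x,y)\le\mu(d)$.*

**Proof:** We may assume $d>0$. Put $p=\|x\|$, $q=\|y\|$, $m=\min\{p,q\}$ and $\epsilon=d/(2C_2)$. Taking $\eta=2$ in (2.4) gives $\delta(\epsilon)\le Ld^2/16$. If $m=0$, then $V=d^2/2$ and both bounds hold.

Otherwise let $x'=x/p$ and $y'=y/q$. Since $(Ux',x'+y')\le2-2\delta(\|x'-y'\|)$,

$$
V=\tfrac12(p-q)^2+\big(pq-(Ux,y)\big)\ge\tfrac12(p-q)^2+2m^2\delta(\|x'-y'\|).
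$$

Also $d\le|p-q|+m\|x'-y'\|$. If $|p-q|\ge d/2$, then $V\ge d^2/8\ge L^{-1}\delta(\epsilon)$. If not, then $\eta=d/(2m)\le\|x'-y'\|$, and (2.4) gives $\delta(\epsilon)\le Lm^2\delta(\eta)\le LV$.

For the upper bound put $w=y-x$. From $(Ux,x-w)\le p\|x-w\|$ we obtain

$$
pq-(Ux,y)\le p\big(\|x+w\|+\|x-w\|-2p\big)\le2p^2\rho(d/p).
$$

For $p\ge1$ this is at most $2R\rho(d)$, by convexity of $\rho$. For $p<1$ it is at most $2L\rho(d)$, by (2.4). Finally, $|p-q|\le d$. ∎

**Theorem 2.** *In Theorem 1, let $\dim B\ge2$ and let $\psi_1$ be an increasing homeomorphism of $[0,\infty)$. The solution is bounded, say $\|x(t)\|\le R$. Let $\gamma\ge(R+\|\bar x\|)e$ be continuous, and form $\Lambda$ with $\psi=\psi_1\circ\mu^{-1}$ and $\lambda_0=V(x^0,\bar x)$. Then*

$$
\|x(t)-\bar x\|\le2C_2\,\delta^{-1}(L\Lambda(t)),\qquad t\ge t_0 .
$$

**Proof:** The solution is continuous and converges to $\bar x$, so it is bounded and $\|\bar x\|\le R$. By Lemmas 3 and 4, $\lambda(t)=V(x(t),\bar x)$ satisfies

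$$
\lambda'\le-c\,\psi_1(\|x-\bar x\|)+\gamma\le-c\,\psi(\lambda)+\gamma .
$$

Apply Lemma 2 and the lower bound of Lemma 4. ∎

With $\gamma=(R+\|\bar x\|)(\omega_1g(\|\bar x\|)+\omega_2)$, cases (a) and (b) of Section 1 give parts (a) and (b) of [1, Theorem 2].

**Remark 3.** Without the correction in Remark 1, part (b) of that theorem is false. In the Euclidean plane take $A(t)=I$, $c=1$, $\psi_1(\xi)=\xi^2$, $t_0=0$, $x^0=\bar x=0$, and $f(t)=(\omega(t),0)$ with $0<\omega\le1$. Then $\|x(t)\|\le1$, and $R$ can be fixed independently of $\omega$. Moreover $\gamma=R\omega$ and $\phi(0)=-\infty$.

Let $\omega=1$ on $[0,T]$, where $aT>1$. Continue $\omega$ so that $h$ decreases strictly on $[T,\infty)$, with $h(T+1)=h(0)+1$ and $h(\infty)=h(0)$. Then $\omega$ decreases to $0$, each level of $h$ is attained at most twice, and $h\ge h(0)$. So the printed hypotheses hold. The asserted bound $2C_2\delta^{-1}(Lv(T+1))$ tends to $0$ as $T\to\infty$, whereas $\|x(T+1)\|\ge e^{-1}(1-e^{-T})$.

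## 3. Evolution Equations with Proper Monotone Operators

Let $A:B\to B^*$ be merely monotone, and consider

$$
\frac{dUx(t)}{dt}+A(t)x(t)+\alpha(t)Ux(t)=f(t),\qquad t\ge t_0 . \tag{3.1}
$$

Denote by $N$ the convex set of generalized solutions of $Ax=f$, that is, of points $p$ with $(Aw-f,w-p)\ge0$ for all $w\in B$. Every ordinary solution belongs to $N$. The converse holds when $A$ is hemicontinuous, as one sees by taking $w=p+sz$ and letting $s\to0+$ (Minty's argument [10]).

**Theorem 3.** *Assume (2.3) and the following:*

(i) *$x(t)$ is a bounded weak solution of (3.1);*

(ii) *$Ax=f$ has a solution, and $Ay+\epsilon Uy=f$ has a solution $y_\epsilon$ for every small $\epsilon>0$;*

(iii) *$\alpha$ is positive and differentiable, and as $t\to\infty$,*

$$
\alpha\to0,\qquad \int_{t_0}^t\alpha\to\infty,\qquad \limsup\frac{\alpha'}{\alpha}\le0,\qquad \frac{\omega_1+\omega_2}{\alpha}\to0 .
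$$

*Then $x(t)$ converges strongly to the element $\bar x$ of least norm in $N$, which is also the strong limit of $y_\epsilon$ as $\epsilon\to0$.*

**Proof:** We first recall the standard argument for $y_\epsilon$ (cf. [2, 5]). For $p\in N$,

$$
0\le(Ay_\epsilon-f,y_\epsilon-p)=-\epsilon(Uy_\epsilon,y_\epsilon-p),
$$

so $\|y_\epsilon\|\le\|p\|$. For every $w$, monotonicity gives

$$
(Aw-f,w-y_\epsilon)\ge-\epsilon(Uy_\epsilon,w-y_\epsilon)\to0 .
$$

Thus any weak limit of a sequence $y_{\epsilon_n}$ with $\epsilon_n\to0$ lies in $N$ and has least norm there. By strict convexity there is only one such point $\bar x$. Since $B$ is reflexive, $y_\epsilon\to\bar x$ weakly. As $\|y_\epsilon\|\le\|\bar x\|$, uniform convexity makes the convergence strong.

Now **fix** $\epsilon$, and put

$$
y=y_\epsilon,\qquad \lambda(t)=V(x(t),\bar x),\qquad \nu(t)=V(x(t),y).
$$

Both functions are bounded and nonnegative. By (2.3), (i) and (iii),

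$$
\frac{dUx}{dt}=-(Ax-f)-\alpha Ux+o(\alpha)\quad\text{in the norm of }B^* .
$$

Apply Lemma 3(ii) at the two points. Since $\bar x\in N$, the definition of $V$ gives

$$
\lambda'\le-\alpha(Ux,x-\bar x)+o(\alpha)=-\alpha\lambda+\frac\alpha2\big(\|\bar x\|^2-\|x\|^2\big)+o(\alpha). \tag{3.2}
$$

Since $A$ is monotone and $Ay-f=-\epsilon Uy$,

$$
\nu'\le\epsilon(Uy,x-y)+O(\alpha)\le\frac\epsilon2\big(\|x\|^2-\|y\|^2\big)+O(\alpha). \tag{3.3}
$$

The unknown quantity $\|x\|^2$ enters these inequalities with opposite signs. It cancels if we differentiate

$$
W(t)=\lambda(t)+\frac{\alpha(t)}\epsilon\,\nu(t). \tag{3.4}
$$

Indeed, $\alpha'\nu\le o(\alpha)$ and $W-\lambda=O(\alpha)$, so (3.2) and (3.3) give

$$
W'\le-\alpha(W-\kappa)+o(\alpha),\qquad \kappa=\tfrac12\big(\|\bar x\|^2-\|y_\epsilon\|^2\big).
$$

For any $\eta>0$ and all large $t$, therefore, $W>\kappa+2\eta$ implies $W'\le-\eta\alpha$. Lemma 1 yields

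$$
\limsup_{t\to\infty}\lambda(t)\le\limsup_{t\to\infty}W(t)\le\kappa .
$$

Letting $\epsilon\to0$ gives $\kappa\to0$. So $\lambda(t)\to0$, and Lemma 3(i) applies. ∎

**Remark 4.** This contains [1, Theorem 6]. There the path $y_{\alpha(t)}$ is assumed to exist, $\bar x$ is its limit, and $|\alpha'|/\alpha^2\to0$, which implies $\alpha'/\alpha\to0$. Differentiability of the path is no longer needed, nor are conditions (v) and (vi) of that theorem on the modulus of convexity and on $A$. Every differentiable nonincreasing $\alpha$ satisfies $\alpha'/\alpha\le0$. In particular, $\alpha(t)=1/t$ is now admissible.

**Remark 5.** If the operators $A(t)$ are monotone, boundedness in (i) is automatic (cf. [1, Remark 5]). Let $Ap=f$. For large $t$ we have $|A(t)p-f(t)|\le\alpha(t)$, and hence

$$
\frac d{dt}V(x,p)\le\alpha\big(\|x\|+\|p\|+\|x\|\,\|p\|-\|x\|^2\big).
$$

By (2.1), the right side is negative once $V(x,p)$ exceeds a fixed level. Lemma 1 with $\beta=0$ bounds $V(x,p)$, and therefore $\|x\|$.

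**Remark 6.** The closest results to Theorem 3 outside [1] concern Hilbert spaces. Cominetti, Peypouquet and Sorin [6] prove convergence for $\alpha$ of bounded variation, and show by example that some restriction on $\alpha$ is necessary; see also [4]. The Hilbert space form of (3.2) appears in those works. Their arguments go on to show that the velocity or the residual tends to zero, using the contraction property of the Hilbert space flow. The cancellation in (3.4) replaces that step, and is the ingredient that we have not seen elsewhere.

## References

[1] Ya.I. Alber, A new approach to investigation of evolution differential equations in Banach spaces, arXiv preprint, December 1993; Nonlinear Anal. 23 (1994), 1115–1134. Numbering follows the preprint.

[2] Ya.I. Alber, The solution of nonlinear equations with monotone operators in a Banach space, Siberian Math. J. 16 (1975), 1–8.

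[3] Ya.I. Alber, I.P. Ryazantseva, Nonlinear Ill-posed Problems of Monotone Type, Springer, 2006.

[4] R.I. Boţ, D.-K. Nguyen, Tikhonov regularization of monotone operator flows not only ensures strong convergence of the trajectories but also speeds up the vanishing of the residuals, arXiv:2406.00852.

[5] F.E. Browder, Existence and approximation of solutions of nonlinear variational inequalities, Proc. Nat. Acad. Sci. USA 56 (1966), 1080–1086.

[6] R. Cominetti, J. Peypouquet, S. Sorin, Strong asymptotic convergence of evolution equations governed by maximal monotone operators with Tikhonov regularization, J. Differential Equations 245 (2008), 3753–3763.

[7] T. Figiel, On the moduli of convexity and smoothness, Studia Math. 56 (1976), 121–155.

[8] J. Kačur, Stabilization of solutions of abstract parabolic equations, Czechoslovak Math. J. 30 (1980), 539–555.

[9] S. Kamimura, W. Takahashi, Strong convergence of a proximal-type algorithm in a Banach space, SIAM J. Optim. 13 (2002), 938–945.

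[10] G.J. Minty, On a "monotonicity" method for the solution of nonlinear equations in Banach spaces, Proc. Nat. Acad. Sci. USA 50 (1963), 1038–1041.

[11] I.P. Ryazantseva, A continuous regularization method of the first order for nonlinear monotone equations, Russian Math. (Iz. VUZ) 51 (2007), no. 1, 41–48.
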